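\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\title{Betti maps, Pell equations and the components of torsion loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be a non-torsion section of an abelian scheme of relative dimension $g$ over $\Qb$. The locus where $\sigma$ has order $n$ typically consists, locally, of about $n^{2g}$ fibers of the Betti map. We prove that these fibers join up into very few algebraic varieties, provided that the monodromy is Zariski dense in $\Sp_{2g}$, the abelian scheme has at least $g+1$ moduli and the pair has at least $g+2$. On a fixed Zariski open set there are at most $(\log n)^{O(1)}$ irreducible components, and boundedly many if $n$ has a bounded number of prime factors. This applies to the polynomial Pell equation in families with no description by Hurwitz spaces. The proof is arithmetic: we show that torsion loci have positive normal bundle in the sense of Arakelov.
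\end{abstract}

\maketitle

\section{Introduction}

Betti maps have mostly been used to decide whether a section of an abelian scheme takes many or few torsion values. When the base is large these values move in algebraic families, and one would like to know how many families there are. In this article we give a nearly optimal bound for their number in a general setting.

Let $\mc A\to S$ be a principally polarized abelian scheme of relative dimension $g$ over an irreducible quasi-projective variety, and let $\sigma$ be a section, everything being defined over $\Qb$. The Betti map $\beta$ is the multivalued map to $\R^{2g}$ giving the coordinates of a logarithm of $\sigma$ in a basis of periods. The \emph{torsion locus}
\[
T_n=\{s\in S:\ \sigma(s)\text{ has order }n\}
\]
is the preimage under $\beta$ of the rational points of denominator $n$. Andr\'e, Corvaja and Zannier, with Gao \cite{ACZ}, proved that $\beta$ is generically submersive under natural hypotheses. A small ball then meets $T_n$ in about $n^{2g}$ disjoint pieces of codimension $g$. If $\dim S=g$ the pieces are points; for $g=1$ they were counted asymptotically in \cite{CDMZ}. If $\dim S>g$, different pieces may belong to the same irreducible component, and the local study of $\beta$ cannot tell whether they do.

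The question was raised by Barroero, Capuano and Zannier \cite{BCZ} for the Pell--Abel equation
\begin{equation}\label{Pell}
A^2-DB^2=1,\qquad A,B\in\C[t],\ B\neq0 .
\end{equation}
Here $S$ is the space $\mc B_{2d}$ of monic squarefree polynomials $D$ of degree $2d$, the abelian scheme is the Jacobian of $y^2=D(t)$, and $\sigma=[\infty^+-\infty^-]$. The locus $T_n$ consists of the $D$ for which a primitive solution of \eqref{Pell} has degree $n$. They studied it through the almost-Belyi maps $A^2$ and proposed to count its components. This was achieved by Bogatyrev and Gendron \cite{BG}, who found a number bounded independently of $n$. Both papers rest on a combinatorial description of $T_n$, which is lost as soon as one passes to a subvariety of $\mc B_{2d}$.

We show that the phenomenon is general. Let $\mu$ and $\mu_\sigma$ be the classifying maps $s\mapsto\mc A_s$ and $s\mapsto(\mc A_s,\sigma(s))$. We assume throughout that
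\begin{enumerate}
\item[(H1)] $\sigma$ is not torsion and the monodromy group of $\mc A$ is Zariski dense in $\Sp_{2g}$;
\item[(H2)] $\dim\mu(S)\ge g+1$ and $\dim\mu_\sigma(S)\ge g+2$.
\end{enumerate}
We put $\lambda(n)=1+\sum_{\ell\mid n}\frac{\log\ell}{\ell-1}$, the sum being over primes.

\begin{theorem}\label{main}
There are a dense Zariski open subset $S^\circ\subseteq S$ and a constant $c$ such that, for every $n\ge3$, the number of irreducible components of $T_n\cap S^\circ$ over $\C$ is at most
\[
N(n)=\min\big\{c(\log n)^c,\ \exp(e^{c\lambda(n)})\big\}.
\]
In particular, it is bounded when $n$ runs through the prime powers, or through the integers with a given number of distinct prime factors.
\end{theorem}

Since $\lambda(n)$ has bounded mean, the number of components is also bounded on sets of integers of density arbitrarily close to $1$. The theorem comes from a lower bound for each single component.

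\begin{theorem}\label{degree}
Fix a projective embedding of $S$. One can choose $S^\circ$ and $c$ so that, for $n\ge3$, every irreducible component of $T_n\cap S^\circ$ has codimension $g$ and degree at least $n^{2g}/N(n)$.
\end{theorem}

For the Pell--Abel equation we obtain the following.

\begin{corollary}\label{corPell}
Let $S\subseteq\mc B_{2d}$ be an irreducible subvariety over $\Qb$ whose monodromy is Zariski dense in $\Sp_{2d-2}$. Suppose that its members depend on at least $d+1$ moduli, up to affine changes of the variable. Then, outside a fixed proper closed subset, the $D\in S$ for which \eqref{Pell} has a primitive solution of degree $n$ form at most $N(n)$ irreducible families. This holds, for instance, if $d\ge3$ and $S$ is obtained by giving arbitrary algebraic values to the coefficients of $t^{2d-1},\dots,t^{d+2}$.
\end{corollary}

By \cite{BG}, one cannot expect $T_n$ to be irreducible. Some hypothesis like (H2) is also needed: if $\dim\mu_\sigma(S)=g$ and $\beta$ is submersive, the number of components grows like $n^{2g}$. We leave open the intermediate case $\dim\mu_\sigma(S)=g+1$. We expect that $N(n)$ can be replaced by a constant for all $n$, but we do not prove this.

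Theorem \ref{main} is a statement of Bertini type, in the spirit of the toric theorem of Fuchs, Mantova and Zannier \cite{FMZ}. The known lower bounds for Galois orbits of torsion values, see \cite[Section 4]{GH}, give a small power of $n$ and do not concern geometric components. Uniform bounds for torsion over function fields \cite{LY} apply to arbitrary curves and do not aim at the exponent $2g$.

Let us describe the proof. A subvariety with ample normal bundle cannot have small degree. This is the principle behind Nori's weak Lefschetz theorem \cite{Nori}, see also \cite{NR}. It seems useless here, because the normal bundle of $T_n$ is $\Lie\mc A$, the dual of the Hodge bundle. However, the identification is given by the differential of $n\sigma$, which has size $n$ at the archimedean places. We show that at the finite places this differential is essentially primitive. The normal bundle therefore has \emph{arithmetic} slope about $\log n$.

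At the primes not dividing $n$, primitivity follows from an Ax--Schanuel theorem and the maximum principle along $T_n$. At the primes dividing $n$ there is a defect, measured by the Hodge--Tate map. Faltings' isogeny formula shows that the defect takes away at most about half of the slope. We deal with that half by an auxiliary polynomial satisfying congruences, and by lifting to a cover with level structure.

To pass from positivity to degrees we use Bost's method of slopes \cite{Bost}. Arithmetic versions of Nori's inequality for formal arithmetic surfaces are due to Bost and Charles \cite{BC}, following the holonomy bounds of Calegari, Dimitrov and Tang \cite{CDT}. That torsion points of order $n$ on a universal vector extension have height of order $\log n$ goes back to Cohen \cite{Cohen}, and the link between that extension and Hodge--Tate theory to Coleman \cite{Col}.

\section{The Betti map and the Gauss--Manin connection}\label{sec:GM}

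In both theorems we may replace $S$ by a dense open subset or by a finite cover. So we assume that $S$ is smooth and affine of dimension $g+e$, with $e\ge2$. We assume that $\mc A$ has a level structure and extends to a semiabelian scheme $\mc G\subseteq\PP^r$ over a smooth projective compactification of $S$ \cite{FC}. We fix local parameters $z_1,\dots,z_g$ along the zero section of $\mc A$. They trivialize $\Lie\mc A$, and $\log$ denotes the formal logarithm.

We also fix \'etale coordinates $t_1,\dots,t_g,u_1,\dots,u_e$ on $S$ and write $u=(u_1,\dots,u_e)$. For $j=0,1,2$, let $S_j(s)$ be the subvariety of dimension $g+j$ through $s$ on which $u_{j+1},\dots,u_e$ are constant. Taking general coordinates and using (H2), we may assume that $\mu$ has finite fibers on every $S_1(s)$, and $\mu_\sigma$ on every $S_2(s)$. The letter $c$ denotes positive constants that depend only on the fixed data and may change from line to line.

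Through the polarization, $\sigma$ defines an extension $\mc H$ of $\mc A$ by $\Gm$. The bundle $\VV=H^1_{\mathrm{dR}}(\mc H/S)$ carries the Gauss--Manin connection and a horizontal residue map $\res:\VV\to\mc O_S$ with kernel $H^1_{\mathrm{dR}}(\mc A/S)$. The invariant differentials form a subbundle $\Omega$ of rank $g+1$, and $\VV/\Omega=\Lie\mc A$. We assume that $\VV$ and $\Omega$ are trivial, with $\res$ as one of the coordinates.

For $\psi\in\Omega_s$, let $\Phi_\psi$ be the image in $\Lie\mc A$ of the horizontal section through $\psi$. This is a germ of a map to $\C^g$ vanishing at $s$. Its Taylor coefficients are regular in $s$ and linear in $\psi$. We put $J_\psi=\det(\partial\Phi_\psi/\partial t)$.

By Abel's theorem, a class with residue $n$ and periods in $2\pi i\Z$ maps to a logarithm of $n\sigma$, for a suitable choice of sign. Hence the local fiber of $\beta$ through $s$ is the zero set of $\Phi_\psi$, where $\psi$ has residue $1$ and imaginary periods. Moreover, for $y\in T_n$ there is a unique character $\chi:\mc H_y\to\Gm$ inducing the $n$-th power on $\Gm$, and
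\begin{equation}\label{Abel}
\psi(y):=d\chi/\chi\quad\text{satisfies}\quad \res\psi(y)=n,\qquad\Phi_{\psi(y)}=\log(n\sigma).
\end{equation}

We call a pair $(s,\psi)$ with $\psi\ne0$ \emph{$j$-bad} if there is a germ of curve through $s$ in $S_j(s)$ along which $\Phi_\psi$ vanishes and $\Phi_\psi|_{S_j(s)}$ is not submersive. For $j=2$ we also require $\res\psi\ne0$.

\begin{proposition}\label{AS}
After shrinking $S$, there are no $j$-bad pairs for $j=0,1,2$.
\end{proposition}

\begin{proof}
A zero is non-isolated exactly when it has infinite multiplicity, so the bad pairs form a constructible set. It is thus enough to exclude that $s$ is very general. We may then assume that $\mc A_s$ has Mumford--Tate group $\mathrm{GSp}_{2g}$ and that $\sigma(s)$ is not torsion.

Let $X$ be the bundle of lines in $\Omega$ over $S_j(s)$. Let $\Sigma\subseteq X$ be the closed set of the $(s',[\psi'])$ such that $\Phi_{\psi'}|_{S_j(s)}$ is not submersive at $s'$. The horizontal section through $\psi$ lifts a branch of our curve to a curve $U\subseteq\Sigma$. Let $W$ be its Zariski closure.

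The abelian scheme is not isotrivial over $W$. For $j\le1$ this follows from the choice of the slices. For $j=2$, isotriviality together with $\Phi_\psi=0$ and $\res\psi\ne0$ would make $\mu_\sigma$ constant on $U$. By the normality theorem \cite[Theorem 1]{Andre}, the algebraic monodromy group of $\mc A$ over $W$ is then $\Sp_{2g}$. As $\sigma$ is not torsion over $W$, that of $\VV$ is $G=\Sp_{2g}\ltimes\C^{2g}$, by \cite[Theorem 3]{Andre}. The connection is regular, so $G$ is also its differential Galois group.

The group $G$ has two orbits in $\PP(\VV_s)$, according as the residue vanishes or not. Let $O$ be the orbit of $[\psi]$. Parallel transport gives a local map $b:X\to\PP(\VV_s)$, constant on $U$. The set $b^{-1}(O)$ is defined by the same condition on the residue, so it contains a dense open subset of $W$. Its points in $\Sigma$ are the critical points of $b:b^{-1}(O)\to O$. Hence $b|_W$ has rank less than $\dim O$, and $U$ lies in a component $U'$ of a fiber of $b|_W$ with $\dim U'>\dim W-\dim O$.

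We now use \cite[Theorem A]{BCFN}. It concerns a flat principal $G$-bundle with Galois group $G$, where $G$ has no proper Zariski dense analytic subgroup; this holds for our $G$ because its Lie algebra is perfect. The theorem says that, if an algebraic subvariety $Y$ meets a horizontal leaf in an irreducible analytic set of dimension greater than $\dim Y-\dim G$, then the projection of this set is not Zariski dense in the base. We take as base the smooth locus of $W$, and as $Y$ the variety of $G$-frames sending $[\psi]$ to the tautological line. Then $\dim Y=\dim W+\dim G-\dim O$, and $U'$ lifts to the intersection of $Y$ with a leaf. This is a contradiction, as $U'$ is Zariski dense in $W$.
\end{proof}

\begin{corollary}\label{geom}
After shrinking $S$ again, the following hold.
\begin{enumerate}[(a)]
\item There is $\kappa$ such that, for all $s$ and $\psi\neq0$, the maps $(\Phi_\psi,u_1-u_1(s))$ and $(\Phi_\psi,J_\psi)$ on $S_1(s)$ have multiplicity at most $\kappa$ at $s$.
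\item The equations $z_i(n\sigma)=0$ locally define $T_n$ as a normal complete intersection of dimension $e$, on which $u$ has finite fibers.
\item The map $(\beta,u)$ is a local diffeomorphism on a dense open set.
\item For $y\in T_n(\Qb)$ the Weil heights satisfy $h(y)\le c\,(h(u(y))+1)$.
\item The fibers of $u$ on $T_n$ have at most $cn^{2g}$ points.
\end{enumerate}
\end{corollary}

\begin{proof}
The case $j=0$ of the proposition says that $\Phi_\psi$ has an isolated zero on $S_0(s)$. This gives (c) and the last assertion of (b). On a curve in $S_1(s)$ with $\Phi_\psi=J_\psi=0$ the function $u_1$ is therefore not constant. So $\partial\Phi_\psi/\partial u_1$ is generically a combination of the $\partial\Phi_\psi/\partial t_i$ along the curve, and the pair would be $1$-bad. The multiplicities in (a) are thus finite, and they are bounded by Noetherianity. The case $j=2$ shows that the complete intersection $T_n$ is regular in codimension one, hence normal.

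For (d), fix an elliptic curve $E_0$ with abscissa $x$. By (c), the subvariety of $\mc A\times E_0^e$ consisting of the $(\sigma(s),P_1,\dots,P_e)$ with $x(P_i)=u_i(s)$ has a generically immersive Betti map. On a dense open subset of such a variety, the height of the base point is bounded linearly by the N\'eron--Tate height \cite[Theorem B.1]{DGH}. This gives (d).

Finally, the Betti coordinates $\mc A(\C)\to[0,1)^{2g}$ can be chosen definable in $\R_{\mathrm{an},\exp}$ \cite{PS}. The finite sets on which $u$ and the coordinates of $\sigma$ take given values then have bounded size, which proves (e).
\end{proof}

From now on $C$ is an irreducible component of $T_n$, and $\deg_uC$ is the degree of $u|_C$. We write $\lambda=\lambda(n)$. Our aim is a lower bound for $\deg_uC$.

\section{Local estimates}\label{sec:local}

We fix a closed embedding of $S$ in an affine space. We spread out all the fixed data, and the finitely many algebraic identities used below, over $\mc O_F[1/N_0]$, where $F$ is a number field and $(\kappa+1)!$ divides $N_0$. A place is \emph{exceptional} if it is archimedean or divides $N_0$. Absolute values extend the usual ones on $\Q$. Sums over places are taken in a number field $L$ containing the objects at hand, with weights $w_v=[L_v:\Q_v]/[L:\Q]$.

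For $y\in S(\C_v)$ we put $\Lambda_v(y)=c_v\max(1,|y|_v)$. Here $c_v=2$ if $v$ is exceptional, $c_v=\ell^{1/(\ell-1)}$ if $v$ is any other place over a prime $\ell\mid n$, and $c_v=1$ in the remaining cases. Thus
\begin{equation}\label{Lambda}
\sum_vw_v\log\Lambda_v(y)\le h(y)+c\lambda .
\end{equation}
In local arguments $\Lambda$ is any number greater than $\Lambda_v(y)$, which we let tend to $\Lambda_v(y)$ at the end. \emph{Small} means at most $\Lambda^{-c}$ for a sufficiently large $c$. The coordinates $(t,u)$ identify a neighborhood of $y$ with a polydisc of small radius. At a finite place, the formal group law of $\mc A$ over this polydisc becomes integral after rescaling the $z_i$ by a small factor. We write $\dist$ for the projective distance on $\PP^r(\C_v)$.

\begin{lemma}\label{lip}
Let $\epsilon$ be small and let $s$ be at distance at most $\epsilon$ from $y$.
\begin{enumerate}[(a)]
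\item Let $P_i\in\mc A_s$ and $Q_i\in\mc A_y$ satisfy $\dist(P_i,Q_i)\le\epsilon$, and let $k_i\in\Z$. Then $\dist(\sum k_iP_i,\sum k_iQ_i)$ is at most $\Lambda^c\epsilon$ if $v$ is finite, and at most $\Lambda^c\epsilon\sum|k_i|$ if $v$ is archimedean.
\item If $v$ is archimedean, every local torsion section $x$ satisfies $\dist(x(s),x(y))\le\Lambda^c\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\mc A\to S$ is smooth and projective, the group operations are $\Lambda^c$-Lipschitz, and every $P\in\mc A_s$ is within $\Lambda^c\epsilon$ of some $P'\in\mc A_y$. The invariant metric $\dist_y(P,Q)=\sup_R\dist(P+R,Q+R)$ on $\mc A_y$ lies between $\dist$ and $\Lambda^c\dist$. For this metric, $P\mapsto P'$ is additive up to an error $\Lambda^c\epsilon$. The triangle inequality, which is ultrametric for finite $v$, gives (a).

If $qx=0$, it also gives $\dist_y(q(x(s)'-x(y)),0)\le q\Lambda^c\epsilon$. Letting $\epsilon\to0$ and dividing by $q$, we see that the derivative of $x$ at $y$ is at most $\Lambda^c$. This holds at every point of the polydisc, whence (b).
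\end{proof}

Let now $y\in C(\C_v)$. If $v$ is exceptional or divides $n$, we put $\Phi=\log(n\sigma)$ and $\nu=|\psi(y)|_v$. Otherwise we put $\nu=1$ and define $\Phi$ in the same way, but with the series $\log$ truncated after degree $\kappa+1$. In both cases we set $J=\det(\partial\Phi/\partial t)$.

\begin{lemma}\label{sphere}
On a polydisc of small radius around $y$ we have $|\Phi|\le\Lambda^c\nu$. For every large $c'$ there are a constant $c''$ and a radius $\rho\in[\Lambda^{-c''},\Lambda^{-c'}]$ such that $|J|\ge\Lambda^{-c''}\nu^g$ at all zeros of $\Phi$ in $S_1(y)$ at distance $\rho$ from $y$. The same holds with $|u_1-u_1(y)|$ in place of $|J|/\nu^g$. If $v$ is archimedean, $(\Phi,J)$ has at most $\kappa$ zeros, with multiplicity, in a small polydisc of $S_1(y)$.
\end{lemma}

\begin{proof}
In the first case, the bound for $\Phi$ follows from \eqref{Abel} and the linear differential equation for horizontal sections; at a finite place we use $|j!|_v^{-1}\le\Lambda^j$. In the second case it follows from Lemma \ref{lip}(a), which shows that $z(n\sigma)$ is small.

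We use the multiplicity operators of Binyamini and Novikov \cite{BN}. For $f=(f_0,\dots,f_g)$ in variables $X_0,\dots,X_g$, these are certain minors of corank $\kappa$ of the map $(h_i)\mapsto\sum h_if_i$ on $\kappa$-jets. They all vanish if and only if the multiplicity exceeds $\kappa$. Suppose that $|f|\le1$ on the unit polydisc and that one of them has absolute value $M>0$. Over $\C$, Theorems 1 and 2 of \cite{BN} say that $f$ has at most $\kappa$ zeros within radius $M/c$, and that for each $\rho_0<M$ one has $|f|\ge M\rho^\kappa/c$ on some sphere of radius $\rho\in[\rho_0/c,\rho_0]$.

For finite $v$ one has $|f|\ge M\rho^\kappa$ on $|X|=\rho$ for all but finitely many $\rho<M$, by the same argument. Indeed, Cramer's rule gives for each $i$ a polynomial $Q_i(X_i)$ of degree at most $\kappa$ and Gauss norm $1$ which has the same $\kappa$-jet as some $\sum h_jf_j$ with $|h_j|\le1/M$. So $M|Q_i(X_i)|\le\max(|f|,|X|^{\kappa+1})$. On the other hand $|Q_i(X_i)|\ge\rho^\kappa$ for $|X_i|=\rho$, unless $Q_i$ has a root of absolute value $\rho$.

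The multiplicity operators of the two maps in Corollary \ref{geom}(a) are homogeneous polynomials in $\psi$, with coefficients regular on $S$ and without common zeros for $\psi\neq0$. By the Nullstellensatz, the largest has absolute value at least $\Lambda^{-c}$ when $|\psi|_v\ge1$. In the first case we rescale $\psi(y)$ to have norm $1$. In the second case $|\psi(y)|_v\ge|n|_v=1$, and the truncation does not affect the jets involved. Rescaling the variables and the functions by powers of $\Lambda$, we reach $|f|\le1$ and $M\ge\Lambda^{-c}$. The lemma follows.
\end{proof}

The matrix $\mathsf D=\partial\Phi/\partial t=\partial z(n\sigma)/\partial t$ is a regular function on $C$. For archimedean $v$ we put $F_v(y)=\log^+(n\,|\mathsf D(y)^{-1}|_v)$.

\begin{lemma}\label{good}
The points $y\in C(\Qb)$ such that the $u_i(y)$ are roots of unity, $h(y)\le c$ and $\sum_{v\mid\infty}w_vF_v(y)\le c$ are Zariski dense in $C$.
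\end{lemma}

We call such points \emph{good}.

\begin{proof}
The bound for $h(y)$ is automatic by Corollary \ref{geom}(d). Let $\Gamma\subseteq C$ be an irreducible curve on which $u_2,\dots,u_e$ are roots of unity, and let $\gamma$ be the degree of $u_1|_\Gamma$. These curves are Zariski dense in $C$, so it suffices to find infinitely many good points on $\Gamma$. We claim that, for archimedean $v$,
\begin{equation}\label{mean}
\int F_v\,d\vartheta\le c\int\log\Lambda_v\,d\vartheta,
\end{equation}
where we integrate over the preimage in $\Gamma(\C_v)$ of the circle $u_1=e^{i\vartheta}$.

Let $y$ be in this preimage. Let $Z$ be the curve $\Phi=0$ in the ball of $S_1(y)$ given by Lemma \ref{sphere}. Let $a_1,\dots,a_l$, with $l\le\kappa$, be the values of $u_1$ at the zeros of $J$ on $Z$, with multiplicity. The maximum principle for $\prod(u_1-a_i)/J$ on the normalization of $Z$ gives $|J|\ge\Lambda^{-c}\nu^g\prod|u_1-a_i|$. Since $\nu\ge n$, we obtain
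\[
F_v\le c\log\Lambda-\sum\log|u_1-a_i|\quad\text{on }Z.
\]
By Lemma \ref{sphere} for $u_1-u_1(y)$, with a smaller radius, a lift of the circle through $y$ stays in $Z$ for an interval of $\vartheta$ of length $\Lambda^{-c}$ centered at $y$. The mean of $F_v$ on this interval is at most $c\log\Lambda$, and $\Lambda_v$ varies on it by a bounded factor. Decompose the preimage of the circle into maximal paths, and cover each path by such intervals with overlap at most two. This proves \eqref{mean}.

Summed over the fibers of $u_1$, both integrands are continuous on the circle, apart from at most logarithmic singularities at finitely many algebraic points. By Baker's theorem, their means over the primitive $j$-th roots of unity converge to their means over the circle as the prime $j$ grows. We sum over the archimedean places of a field of definition of $\Gamma$ and use $h(y)\le c$. We find that $\sum_{v\mid\infty}w_vF_v(y)$ has mean at most $c$ over the $\gamma(j-1)$ points above these roots, for all large $j$. So one of them is good.
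\end{proof}

\section{The Hodge--Tate map and Faltings heights}\label{sec:HT}

In this section we bound the divisibility of $\psi(y)$ by the primes dividing $n$. Let $y\in T_n(\Qb)$ and let $v$ be a finite place. Over a large enough field, $\mc A_y$ and $\mc H_y$ have semiabelian models over the valuation ring, and $\chi$ extends. The invariant differentials of the model of $\mc H_y$ define a norm $\|\cdot\|_v$ on $\Omega_y$. We put
\[
\delta_v(y)=-\log\|\psi(y)\|_v,\qquad\text{so that}\qquad 0\le\delta_v(y)\le-\log|n|_v .
\]
After an alteration, $\mc A$ extends to a semiabelian scheme over a regular projective $\mc O_F$-scheme \cite{Del,dJ}. Over a regular base $\mc H$ extends as well. So the norms $\|\cdot\|_v$ come from a vector bundle on a fixed proper model, and
\begin{equation}\label{compare}
|\psi(y)|_v\ge\Lambda_v(y)^{-c}\,\|\psi(y)\|_v .
\end{equation}

We normalize lengths of modules over the valuation ring so that the quotient by $(a)$ has length $-\log|a|_v$. For an isogeny $\phi:A\to A'$, let $d_v(\phi)$ be the length of the cokernel of $\phi^*$ on the invariant differentials of the semiabelian models. We need three known facts.
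\begin{enumerate}
\item[(F)] The stable Faltings heights satisfy $h_F(A')=h_F(A)+\frac12\log\deg\phi-\sum w_vd_v(\phi)$ \cite[Lemma 5]{Fal}. Moreover, $h_F$ is bounded below in each dimension.
\item[(R)] One has $d_v(\phi)+d_v(\phi^\vee)=-\log|\deg\phi|_v$ \cite[\S2.1]{Ray}.
\item[(HT)] Let $Q$ be a finite flat commutative group scheme of $\ell$-power order over $\overline\Z_\ell$. The quotient of its module $\omega_Q$ of invariant differentials by the span of the $d\chi'/\chi'$, for $\chi'$ a character of $Q$, is killed by $\ell^{2/(\ell-1)}$. See \cite[Th\'eor\`eme II.1.1]{Far08} and \cite[Th\'eor\`eme 3]{Far11}.
\end{enumerate}

For a non-zero point $x$ of the formal group of the model of $\mc A_y$, let $e^{-\rho_v(x)}$ be the largest absolute value of its coordinates. For points outside the formal group we set $\rho_v(x)=0$. We write $\varphi$ for Euler's function.

\begin{proposition}\label{HT}
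Let $y$ be a good point and let $\ell^a$ exactly divide $n$.
\begin{enumerate}[(a)]
\item For $0\le b\le a$ we have $\sum_{v\mid\ell}w_v\min(\delta_v(y),b\log\ell)\le\frac b2\log\ell+c$.
\item If $x$ is a multiple of $\sigma(y)$ of order $\ell^a$ and $v\mid\ell$, then
\[
\delta_v(y)-(a-1)\log\ell-\frac{c\log\ell}{\ell}\ \le\ \varphi(\ell^a)\rho_v(x)\ \le\ \log\ell .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $A=\mc A_y=A^\vee$ and $x_b=(n/\ell^b)\sigma(y)$, and let $\phi:A\to A'=A/\langle x_b\rangle$. Write $[\ell^b]=\phi^\vee\circ\eta$, with $\eta:A\to A'^\vee$. Let $\omega$ and $\omega'$ be the invariant differentials of the models of $A$ and $A'^\vee$, and let $Q$ be the finite part of the kernel of $\phi^\vee$ on the models. Then $\omega_Q=\omega'/(\phi^\vee)^*\omega$, and $\eta^*$ embeds it in $\omega/\ell^b\omega$. By (R) it has length $b\log\ell-d_v(\phi)$.

The restriction of $\chi$ to $\mc H_y[\ell^b]$ factors through $A[\ell^b]$. There it is, up to sign, the Weil pairing with $x_b$. So it equals $\chi'\circ\eta$ for a faithful character $\chi'$ of $\ker\phi^\vee$, and $\psi(y)\equiv\eta^*(d\chi'/\chi')$ modulo $\ell^b$. Hence $d\chi'/\chi'$ spans a submodule of $\omega_Q$ of length $b\log\ell-\min(\delta_v(y),b\log\ell)$. Every character of $Q$ is a power of $\chi'$, and $\omega_Q$ is generated by $g$ elements. So (HT) gives
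\begin{equation}\label{dd}
\min(\delta_v(y),b\log\ell)\le d_v(\phi)+\frac{2g\log\ell}{\ell-1}.
\end{equation}
As $h_F(A)\le c(h(y)+1)$, part (a) follows from (F).

In the formal group, $[\ell](z)\equiv\ell z$ modulo $\ell(z)^2+(z)^\ell$. By induction on $i$, a point of order $\ell^i$ therefore has $\rho_v\le(\log\ell)/\varphi(\ell^i)$. This is the upper bound in (b).

Take now $b=a$. Let $K$ be the finite part of the kernel of $\phi$ on the models, and let $I$ be its augmentation ideal. Since $K$ is a complete intersection, the Fitting ideal of $I/I^2$ consists of the values at the origin of the annihilator of $I$ \cite[Appendix]{MR}. For each non-zero point $x'$ of $K$ choose $f_{x'}\in I$ with $|f_{x'}(x')|_v=e^{-\rho_v(x')}$. The product of the $f_{x'}-f_{x'}(x')$ annihilates $I$, so
\[
d_v(\phi)\le\sum_{x'\ne0}\rho_v(x')\le(a-1)\log\ell+\varphi(\ell^a)\rho_v(x).
\]
Together with \eqref{dd}, this proves (b).
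\end{proof}

For a divisor $q$ of $n$ we define the \emph{defect}
\[
\Delta_q(y)=\sum_{v\mid n}w_v\max\{0,\ \delta_v(y)+\log|q|_v\}.
\]

\begin{corollary}\label{defect}
For good $y$ we have $\Delta_q(y)\le\frac34\log(n/q)+c$. If $p$ is a prime and $p^a$ exactly divides $n$, with $a\ge1$, then
\[
\Delta_{n/p}(y)\le\tfrac12\log p+c,\qquad\Delta_{n/p^a}(y)\le\tfrac{a-1}2\log p+\Delta_{n/p}(y)+c .
\]
\end{corollary}

\begin{proof}
Let $\ell^a$ and $\ell^b$ exactly divide $n$ and $q$. As $\delta_v\le a\log\ell$, we have $\max(0,\delta_v-b\log\ell)\le\frac{a-b}a\delta_v$. So $\ell$ contributes nothing if $a=b$, and at most $\frac{a-b}2\log\ell+c$ otherwise. This gives the first two bounds, because $c\le\frac14\log\ell$ for all but finitely many $\ell$. The third is Proposition \ref{HT}(a) with $b=a-1$.
\end{proof}

\section{Auxiliary polynomials}\label{sec:aux}

Choose an integer $k\ge1$ and a multiple $j\sigma$ of $\sigma$, and let $q$ be the order of $j\sigma$ on $C$. This multiple lifts $C$ to an irreducible component $S'$ of $\mc A[q]$, and we identify $C$ with its lift. Let $x$ be the tautological torsion section over $S'$ and put $\sigma'=\sigma+x$. Note that $\sigma'$ embeds $S'$ in $\mc A$.

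Let $m$ be an integer, large in terms of $n$ and $k$, and put $E=m^2$. Among the monomials of bidegree $(m,m)$ in the projective coordinates of $\sigma'$ and $k\sigma'$, choose a maximal family $(M_i)$ which is linearly independent over $\Qb(u)$. Let $V$ be the $\Qb$-vector space with basis $u_1^{i_1}\cdots u_e^{i_e}M_i$, where $0\le i_1,\dots,i_e\le E$. Its dimension grows polynomially in $m$. For $P\in V$, let $|P|_v$ be the largest absolute value of a coefficient.

\begin{lemma}\label{dim}
We have $\dim V\ge c^{-1}(kq)^{2g}m^gE^e$. The generic fiber of $u$ on $\sigma'(S')\subseteq\PP^r$ has degree at most $cq^{2g}$.
\end{lemma}

\begin{proof}
By (H1) and strong approximation \cite{MVW}, the monodromy group has open closure in $\Sp_{2g}(\widehat\Z)$. So $S'\to S$ has at least $c^{-1}q^{2g}$ sheets. By Corollary \ref{geom}(c), if $k\ge c$ and $u_0$ lies in a suitable open subset of $\C^e$, each sheet contains at least $c^{-1}k^{2g}$ isolated solutions of $k\sigma'=0$, $u=u_0$. By B\'ezout's theorem the generic fiber of $u$, embedded by $(\sigma',k\sigma')$, has degree at least $c^{-1}(kq)^{2g}$. For $k<c$ we use a fiber of $S'\to S$ instead. The first claim follows from the asymptotics of the Hilbert function.

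For the second, fix $u_0$, a linear subspace of $\PP^r$ and the Betti coordinates of $x$. By definability, as in Corollary \ref{geom}(e), there are at most $c$ corresponding isolated intersection points.
\end{proof}

Suppose that $P\in V$ lies in the $\tau$-th power of the ideal $I_C$ of $C$ in $S'$. By Corollary \ref{geom}(b), $P$ is congruent modulo $I_C^{\tau+1}$ to a unique form of degree $\tau$ in $z(n\sigma)$. Its coefficients are regular sections on all of $C$, and we call them the \emph{leading coefficients}. If $\tau$ is maximal, one of them is non-zero.

Let $y$ be a good point. For archimedean $v$ we put $\|P\|_{v,y}=|P|_v$. For finite $v$, let $\|P\|_{v,y}$ be the supremum of $|P(s)|_v$ over the $s\in S'(\C_v)$ with $|u(s)|_v\le1$ and $\dist(\sigma'(s),\sigma'(y))\le\Lambda_v(y)^{-1}$, the projective coordinates being scaled to have norm $1$. Clearly $\|P\|_{v,y}\le|P|_v$. The next proposition expresses the positivity of the normal bundle.

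\begin{proposition}\label{key}
There is a constant $c_0$ with the following property. Put
\[
\theta(y)=\log\frac n{kq}-\Delta_q(y)-c_0\lambda .
\]
Fix algebraic projective coordinates for $\sigma'(y)$ and $k\sigma'(y)$. For $P\in V\cap I_C^\tau$, let $a(P)\in\Qb$ be the value at $y$ of a given leading coefficient. Then $|a(P)|_v\le B_v\|P\|_{v,y}$ for all $v$, where the $B_v$ do not depend on $P$ and
\[
\sum_vw_v\log B_v\le cm-\tau\,\theta(y).
\]
\end{proposition}

\begin{proof}
The points $\sigma'(y)$ and $k\sigma'(y)$ are torsion, so their heights in $\PP^r$ are at most $c(h(y)+1)$. We may therefore scale their coordinates to norm $1$ at each place, at a total cost $cm$. We dehomogenize $P$ by the largest coordinates.

Let $v$ be archimedean. By Lemma \ref{lip} we have $|P|\le c^m|P|_v$ on the polydisc of radius $\Lambda^{-c}/k$ in $S_0(y)$; note that $|u_i|=1$ there. Cauchy's inequality bounds the Taylor terms of degree $\tau$ in $t$. Substituting $\mathsf D(y)^{-1}$, we get
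\begin{equation}\label{arch}
|a(P)|_v\le c^m|P|_v\big(k\Lambda^ce^{F_v(y)}/n\big)^\tau .
\end{equation}

Let $v$ be finite. We claim that
\begin{equation}\label{fin}
|a(P)|_v\le\|P\|_{v,y}\big(\Lambda^c/\min(\nu,|q|_v)\big)^\tau .
\end{equation}
Take $\rho$ as in Lemma \ref{sphere}. Consider the affinoid curve cut out by $C$ in the closed polydisc of radius $\rho$ of $S_1(y)$. By Lemma \ref{lip}(a), $\sigma'$ and $k\sigma'$ have constant reduction on it, so the dehomogenized leading coefficient is an analytic function there. By the maximum principle, it is enough to bound this function at a point $y'$ of the curve at distance exactly $\rho$ from $y$.

At $y'$ we have $|J|\ge\Lambda^{-c}\nu^g$. So $\Phi|_{S_0(y')}$ has an analytic inverse on the polydisc $|\Phi|\le\Lambda^{-c}\min(\nu,|q|_v)$, with small image. Over this polydisc, $n\sigma=qw$ for a small analytic section $w$ of the formal group. Indeed, we take $w=\exp(\Phi/q)$ if $v$ is exceptional or divides $n$, and otherwise $q$ is a unit. As $n$ divides $jq$, the section $j\sigma-(jq/n)w$ is killed by $q$, and it lifts the polydisc to $S'$. By Lemma \ref{lip}(a), on this lift $\sigma'$ and $k\sigma'$ stay within $\Lambda^{-1}$ of their values at $y$. Hence $|P|\le\|P\|_{v,y}$ there, and Cauchy's inequality in the variables $\Phi$ gives \eqref{fin}.

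By \eqref{Lambda} and \eqref{compare},
\[
\sum_{v\nmid\infty}w_v\log\min(\nu,|q|_v)\ge-\log q-\Delta_q(y)-c\lambda .
\]
We conclude by combining \eqref{arch} and \eqref{fin}, since $y$ is good.
\end{proof}

\begin{proposition}\label{nori}
If $\theta(y)\ge1$ on a Zariski dense set of good points, then $\deg_uC\ge c^{-1}(kq)^{2g}$.
\end{proposition}

\begin{proof}
Let $V_\tau=V\cap I_C^\tau$ and $r_\tau=\dim V_\tau/V_{\tau+1}$. By density, we can choose $r_\tau$ functionals as in Proposition \ref{key}, at points with $\theta(y)\ge1$, which form a basis of the dual of $V_\tau/V_{\tau+1}$. Extend them all to $V$. Their determinant in the given basis of $V$ is a non-zero algebraic number, independent of the extensions. At each place we may use extensions of norm at most $B_v$, by the Hahn--Banach theorem. The product formula gives
\[
0\le\log(\dim V)!+\sum_\tau r_\tau(cm-\tau).
\]
Since $\log\dim V\le m$, it follows that $\dim V/V_{\tau_0}\ge\frac12\dim V$ for some $\tau_0\le cm$.

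On the other hand, $V_{\tau_0}$ is the kernel of the restriction to $C$ of the derivatives in $t_1,\dots,t_g$ of order less than $\tau_0$. There are at most $cm^g$ of these. The derivatives of the dehomogenized $M_i$ restrict to polynomials of degree $O(m)$ in finitely many functions on $C$, where the functions and the implied constant do not depend on $m$. Writing them in a basis of $\Qb(C)$ over $\Qb(u)$, with a common denominator, we see that each derivative maps $V$ to a space of dimension at most $(E+O(m))^e\deg_uC$. As $E=m^2$, we obtain $\dim V\le cm^gE^e\deg_uC$. Lemma \ref{dim} concludes the proof.
\end{proof}

Corollary \ref{defect} allows a prime $p$ to lose half of its contribution $\log p$. We now show that this does not happen when $p$ is large. The idea is that such a loss forces $\sigma'$ to be $p$-adically close to the zero section, where we can make an auxiliary polynomial very small.

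\begin{proposition}\label{nodefect}
There is a constant $c_1$ such that, if a prime $p\mid n$ satisfies $\log p\ge e^{c_1\lambda}$, then the good points with $\Delta_{n/p}(y)\ge1$ are not Zariski dense in $C$.
\end{proposition}

\begin{proof}
Suppose the contrary. By Corollary \ref{defect}, there is an integer $\Delta$ with
\begin{equation}\label{range}
1\le\Delta\le\tfrac12\log p+c
\end{equation}
such that $\Delta\le\Delta_{n/p}(y)<\Delta+1$ on a dense set $\mc Y$ of good points. Write $n=p^aq$ with $p\nmid q$, and put $f=\varphi(p^a)$. Choose $j$ divisible by $p^a$ with $j\equiv-1\pmod q$. Then $j\sigma$ has order $q$ and $\sigma'$ has order $p^a$ on $C$. By Corollary \ref{defect}, we have $\theta\ge0$ on $\mc Y$ if we take
\[
k=\big\lfloor p^{(a+1)/2}e^{-\Delta-c\lambda}\big\rfloor .
\]
For $c_1$ large, $p\nmid N_0$ and $k\ge p^{1/4}$. Let $\epsilon\ge k^{-2}$ be a parameter and put $b=\lceil\epsilon k^2m/f\rceil$.

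\emph{Construction of the polynomial.} Let $L$ be a field of definition of $S'$. Let $\mc X$ be the closure of $(\sigma',u)(S')$ in $\PP^r\times(\PP^1)^e$ over $\mc O_L[1/N_0]$, and let $\mc I$ be the ideal of the zero section of $\mc G$. We blow up $\mc X$ along $\mc I^f+(p)$ and call $\mc E$ the exceptional divisor. It is projective over $\mathbb F_p$ and lies over the open set where $\sigma'\in\mc G$. There $[k]$ is a morphism. So a $P\in V$ with coefficients in $\mc O_L$ defines, near $\mc E$, a section of
\[
\mc L=\mc O(m)\otimes[k]^*\mc O(m)\otimes u^*\mc O(E,\dots,E).
\]
We want this section to vanish on $b\mc E$. The number of conditions over $\mathbb F_p$ is at most $\sum_{i<b}h^0(\mc E,\mc L(-i\mc E))$.

The bundle $\mc M=\mc O(cf)(-\mc E)$ on the blow-up is globally generated, and ample relative to $(\PP^1)^e$. So each term is at most $h^0(\mc E,\mc L\otimes\mc M^b)$. For large $m$, this is an Euler characteristic, by Fujita's vanishing theorem. As $[k]$ fixes the zero section, $[k]^*\mc O(1)$ and $\mc O(1)$ are numerically equivalent on $\mc E$, and we may replace the former by the latter. The resulting bundle is defined on the whole blow-up, and for large $m$ its sections surject onto those on $\mc E$. By flatness, each term is thus at most $[L:\Q]$ times the Hilbert function of $\mc X_L$ in degrees $(2m+cfb,E,\dots,E)$. By Lemma \ref{dim}, and since $E=m^2$, this is at most $c[L:\Q]q^{2g}(fb)^gE^e$.

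Comparing with the lower bound for $\dim V$, the pigeonhole principle gives a non-zero $P\in V$ with coefficients in $\mc O_L$ which vanishes on $b\mc E$ and satisfies
\begin{equation}\label{size}
\log|P|_v\le c\,\epsilon^gb\log p+m\qquad\text{for }v\mid\infty .
\end{equation}

\emph{Conclusion.} Choose $y\in\mc Y$ at which a leading coefficient of $P$ does not vanish. Let $v\mid p$ and $\rho_v=\rho_v(\sigma'(y))$. By Proposition \ref{HT}(b) we have $e^{-f\rho_v}\ge|p|_v$, and in particular $e^{-\rho_v}\ge\Lambda_v(y)^{-1}$. So, if $\rho_v>0$, the ideal $\mc I^f+(p)$ has absolute value at most $e^{-f\rho_v}$ at all the points occurring in the definition of $\|P\|_{v,y}$. In all cases $\log\|P\|_{v,y}\le-bf\rho_v$. Using Proposition \ref{HT}(b) again,
\[
\sum_{v\mid p}w_v\log\|P\|_{v,y}\le-b\Big(\Delta-\frac{c\log p}p\Big)\le-\frac{b\Delta}2 .
\]
At the other finite places $\|P\|_{v,y}\le1$. Proposition \ref{key}, the product formula and \eqref{size} give
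\[
b\Delta/2\le c\,\epsilon^gb\log p+cm .
\]
We take $\epsilon=(\Delta/(4c\log p))^{1/g}$, which exceeds $k^{-2}$. Then $b\Delta\le4cm$. Since $k^2/f\ge pe^{-2\Delta-c\lambda}$, this means that
\[
\Delta^{1+1/g}(\log p)^{-1/g}\,p\,e^{-2\Delta}\le e^{c\lambda}.
\]
If $\Delta\le\frac14\log p$, the left-hand side is at least $p^{1/2}/\log p$. Otherwise it is at least $c^{-1}\log p$, by \eqref{range}. Both cases contradict $\log p\ge e^{c_1\lambda}$ for $c_1$ large.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{degree}}

It is enough to prove that every component satisfies
\begin{equation}\label{goal}
\deg_uC\ge n^{2g}/N(n).
\end{equation}
Indeed, the sum of the $\deg_uC$ is at most $cn^{2g}$ by Corollary \ref{geom}(e), which gives Theorem \ref{main}. Theorem \ref{degree} follows because $\deg_uC\le c\deg C$.

Let $n_0$ be a divisor of $n$, and take $k=1$ and $j=n_0$, so that $q=n/n_0$. By Corollary \ref{defect}, there is $c_2$ such that $\theta\ge1$ at all good points when $\log n_0\ge c_2\lambda$. Lemma \ref{good} and Proposition \ref{nori} then give
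\begin{equation}\label{n0}
\deg_uC\ge c^{-1}(n/n_0)^{2g}.
\end{equation}
This also holds, trivially, for $n_0=n$.

Suppose that $n$ has a prime factor $p$ with $\log p\ge e^{c_1\lambda}$, where we may take $c_1$ large. By Proposition \ref{nodefect}, the good points with $\Delta_{n/p}<1$ are dense. Proposition \ref{nori} with $q=n/p$ and $k=\lfloor pe^{-2-c_0\lambda}\rfloor$ gives $\deg_uC\ge n^{2g}e^{-c\lambda}$.

If there is no such prime, let $n_0$ be the least divisor of $n$ with $\log n_0\ge c_2\lambda$, or $n_0=n$ if there is none. Then $\log n_0\le c_2\lambda+e^{c_1\lambda}$, and we apply \eqref{n0}. In both cases
\begin{equation}\label{second}
\deg_uC\ge n^{2g}\exp(-e^{c\lambda}).
\end{equation}

It remains to obtain the logarithmic bound. By \eqref{second}, we may assume that $\lambda$ exceeds any given constant. Let $R$ be the product of the primes $\ell\le\log n$ dividing $n$. The other primes contribute $O(1)$ to $\lambda$, and so do those with $\ell-1<2c_2$. Hence $\lambda\le c+(\log R)/(2c_2)$, and therefore $\log R\ge c_2\lambda$. So $R$ has a divisor $n_0$ with
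\[
e^{c_2\lambda}\le n_0\le e^{c_2\lambda}\log n .
\]
By Mertens' theorem $\lambda\le\log\log n+c$. Thus \eqref{n0} gives $\deg_uC\ge c^{-1}n^{2g}(\log n)^{-c}$, and \eqref{goal} is proved. \qed

\section{The Pell--Abel equation}

\begin{proof}[Proof of Corollary \ref{corPell}]
Here $g=d-1$, and $T_n$ is the locus of polynomials with a primitive solution of degree $n$, see \cite[Proposition 1.2]{BCZ}. By Torelli's theorem, the polarized Jacobian and the point $[\infty^+-\infty^-]$ determine the curve and its point $\infty^+$ up to finitely many choices. These in turn determine $D$ up to an affine change of variable. So $\dim\mu_\sigma(S)\ge d+1=g+2$. Forgetting $\infty^+$ lowers the dimension by at most one, which gives (H2).

By \cite[Proposition 3.1]{BCZ}, the polynomials for which \eqref{Pell} is solvable form countably many subvarieties of $\mc B_{2d}$ of dimension at most $d+1$. Their union is stable under the affine group, so they depend on at most $d-1$ moduli. Hence $\sigma$ is not torsion on $S$, and Theorem \ref{main} applies.

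The family in the last assertion has dimension $d+2$. As the coefficient of $t^{2d-1}$ is fixed, it meets each orbit of the affine group in dimension at most one. After a general choice of the linear term, it contains a pencil $D_0(t)+s$ in which $D_0$ has simple critical points with distinct critical values. Such a pencil has the full braid group as its braid monodromy, and the image of that group in $\Sp_{2d-2}(\Z)$ has finite index \cite{AC}.
\end{proof}

\begin{thebibliography}{CDMZ22}

\bibitem[A'C79]{AC} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. \textbf{54} (1979).

\bibitem[And92]{Andre} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992).

\bibitem[ACZ20]{ACZ} Y. Andr\'e, P. Corvaja and U. Zannier, \emph{The Betti map associated to a section of an abelian scheme}, with an appendix by Z. Gao, Invent. Math. \textbf{222} (2020).

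\bibitem[BCZ21]{BCZ} F. Barroero, L. Capuano and U. Zannier, \emph{Betti maps, Pell equations in polynomials and almost-Belyi maps}, arXiv:2109.13552.

\bibitem[BN15]{BN} G. Binyamini and D. Novikov, \emph{Multiplicity operators}, Israel J. Math. \textbf{210} (2015).

\bibitem[BCFN21]{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem[BG23]{BG} A. Bogatyrev and Q. Gendron, \emph{The space of solvable Pell--Abel equations}, arXiv:2306.00884.

\bibitem[Bos01]{Bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001).

\bibitem[BC22]{BC} J.-B. Bost and F. Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, arXiv:2206.14242.

\bibitem[CDT25]{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025).

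\bibitem[Coh86]{Cohen} P. Cohen, \emph{Heights of torsion points on commutative group varieties}, Proc. London Math. Soc. \textbf{52} (1986).

\bibitem[Col84]{Col} R. Coleman, \emph{Hodge--Tate periods and $p$-adic abelian integrals}, Invent. Math. \textbf{78} (1984).

\bibitem[CDMZ22]{CDMZ} P. Corvaja, J. Demeio, D. Masser and U. Zannier, \emph{On the torsion values for sections of an elliptic scheme}, J. Reine Angew. Math. \textbf{782} (2022).

\bibitem[Del85]{Del} P. Deligne, \emph{Le lemme de Gabber}, Ast\'erisque \textbf{127} (1985).

\bibitem[DGH21]{DGH} V. Dimitrov, Z. Gao and P. Habegger, \emph{Uniformity in Mordell--Lang for curves}, Ann. of Math. \textbf{194} (2021).

\bibitem[Fal83]{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem[FC90]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

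\bibitem[Far08]{Far08} L. Fargues, \emph{L'isomorphisme entre les tours de Lubin--Tate et de Drinfeld et applications cohomologiques}, in Progr. Math. \textbf{262}, Birkh\"auser, 2008.

\bibitem[Far11]{Far11} L. Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

\bibitem[FMZ18]{FMZ} C. Fuchs, V. Mantova and U. Zannier, \emph{On fewnomials, integral points, and a toric version of Bertini's theorem}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[GH23]{GH} Z. Gao and P. Habegger, \emph{The relative Manin--Mumford conjecture}, arXiv:2303.05045.

\bibitem[dJ96]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem[LY26]{LY} N. Looper and J. W. Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

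\bibitem[MVW84]{MVW} C. Matthews, L. Vaserstein and B. Weisfeiler, \emph{Congruence properties of Zariski-dense subgroups I}, Proc. London Math. Soc. \textbf{48} (1984).

\bibitem[MR70]{MR} B. Mazur and L. Roberts, \emph{Local Euler characteristics}, Invent. Math. \textbf{9} (1970).

\bibitem[NR98]{NR} T. Napier and M. Ramachandran, \emph{The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{11} (1998).

\bibitem[Nor83]{Nori} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{16} (1983).

\bibitem[PS13]{PS} Y. Peterzil and S. Starchenko, \emph{Definability of restricted theta functions and families of abelian varieties}, Duke Math. J. \textbf{162} (2013).

\bibitem[Ray85]{Ray} M. Raynaud, \emph{Hauteurs et isog\'enies}, Ast\'erisque \textbf{127} (1985).

\end{thebibliography}

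\end{document}
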